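# Imitative Dynamics in Common-Interest Games: Convergence or Universality

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines which imitation rules based on realized payoffs converge in common-interest games. Every rule that uses a finite sample defines a differential form on the space of payoff lotteries, and for monotone rules this form yields a dichotomy. If the form is integrable, the rule has a utility function that increases in every common-interest game, and all solutions converge. Otherwise the rule is universal: every diffeomorphism of every closed manifold is approximated by the return map on an attracting invariant manifold of some common-interest game. Proportional imitation is integrable. With four or more payoff values, the Fermi rule and all nontrivial rank-based rules are universal. For the *imitate the better realization* rule, universality holds even in matrix games without chance moves. Thus discarding the magnitudes of payoffs turns the gradient dynamics of Fisher's fundamental theorem into arbitrary dynamics.

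## 1 Introduction

When the two players in every match have the same payoff, one expects imitation of success to bring the population to rest. Under the replicator dynamics it does. Average payoff increases, which is Fisher's fundamental theorem, and every solution converges (Losert and Akin 1983). Average payoff also increases under every dynamics that is positively correlated with expected payoffs (Sandholm 2001).

An imitator, however, often sees only a few realized payoffs. If she switches with probability proportional to the observed advantage, the replicator dynamics is recovered (Schlag 1998). If she switches whenever the observed payoff is higher, she follows the *imitate the better realization* (IBR) rule of Izquierdo and Izquierdo (2013). Loginov (2019) showed that the IBR dynamics eliminates iteratively dominated pure strategies and is topologically equivalent to the replicator dynamics in two-strategy games. He asked how the two dynamics are related in general.

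This paper studies all rules under which an agent samples finitely many others and decides whom to copy from their realized payoffs. Such a rule evaluates small changes in the population's payoff distribution. The decisive question is whether these local evaluations come from a utility function. If they do, Fisher's theorem survives, with this utility in place of average payoff (Theorem 1). If they do not, however small the discrepancy, common-interest games display essentially every kind of smooth dynamics, including hyperbolic strange attractors (Theorem 2).

The second case is the usual one. With three payoff values every monotone rule converges. With four, every nontrivial rule based on ranks is universal. Theorem 2 obtains attractors by allowing chance moves in the game. For the IBR rule these can be removed (Theorem 3), so the IBR dynamics is universal on a class of matrices for which the replicator dynamics always converges.

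The passage from local evaluations to utility is the integrability problem of demand theory (Debreu 1972). For pairwise rules the integrable case is the weighted utility of Chew (1983) and Fishburn (1983). Hofbauer and Sandholm (2009) use a different integrability condition, imposed on switch rates as functions of expected payoffs. In rank-based optimization, Ollivier et al. (2017) prove that a quantile improves under truncation selection, a scheme that no finite sample implements exactly.

Universality in population dynamics goes back to Smale (1976). Kozlov and Vakulenko (2013) realize hyperbolic dynamics in Lotka–Volterra systems, and Andrade, Frongillo and Piliouras (2021) approximate arbitrary flows over finite horizons by the replicator dynamics. These constructions use asymmetric interactions. Here the game is symmetric, and the rule may supply only a rank-one departure from symmetry. That so little can destroy a gradient structure has a precedent for parabolic equations in Fiedler and Poláčik (1990).

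## 2 Imitation rules and their properties

Fix a set $V=\{v_1<\dots<v_p\}$ of payoff values, $p\ge2$, and let $\Delta(V)$ be the simplex of lotteries on $V$. A symmetric two-player *game* with $n$ strategies specifies the lottery $\mu_{ij}\in\Delta(V)$ that strategy $i$ receives against $j$. It is a *common-interest game* if $\mu_{ij}=\mu_{ji}$. It is a *matrix game* if each $\mu_{ij}$ is a point mass. Under random matching at population state $x$, the payoff distributions of strategy $i$ and of the whole population are
$$\mu_i(x)=\sum_jx_j\mu_{ij},\qquad \mu(x)=\sum_ix_i\mu_i(x).$$

A revising agent, labeled 1, samples independent agents $2,\dots,k$ and sees the realized payoffs $u=(u_1,\dots,u_k)$. An *imitation rule* specifies the probability $\rho_a(u)$ that she adopts the strategy of agent $a$, where $\sum_a\rho_a=1$. Put
$$\psi_v(\mu)=\sum_{a=1}^k\mathbb E\,[\rho_a(u_1,\dots,u_{a-1},v,u_{a+1},\dots,u_k)]-1,$$
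with the remaining payoffs drawn independently from $\mu$. Then $\psi$ is polynomial and $\langle\psi(\mu),\mu\rangle=0$. The agent ends up with strategy $i$ with probability $x_i(1+\langle\psi(\mu),\mu_i\rangle)$, so the mean dynamics is
$$\dot x_i=x_ig_i(x),\qquad g_i(x)=\langle\psi(\mu(x)),\mu_i(x)\rangle. \tag{1}$$

The rule is *monotone* if $\psi_{v_1}\le\dots\le\psi_{v_p}$ and $\psi_{v_1}<\psi_{v_p}$ throughout $\Delta(V)$. For the IBR rule,
$$\psi_v(\mu)=\sum_u\mu(u)\operatorname{sgn}(v-u). \tag{2}$$
This rule is monotone, and in matrix games (1) is Loginov's dynamics.

### 2.1 Integrability

For $e$ tangent to $\Delta(V)$, define $\omega_\mu(e)=\langle\psi(\mu),e\rangle$. Call the rule *integrable* if $\omega\wedge d\omega=0$ on $\Delta(V)$. If $p\le3$, the simplex has dimension at most two, so every rule is integrable.

A *pairwise* rule has $k=2$. It satisfies $\psi_v(\mu)=\sum_u\phi(v,u)\mu(u)$, where $\phi(v,u)=\rho_2(u,v)-\rho_2(v,u)$ is the net switch rate.

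**Proposition 1.** *A pairwise rule is integrable if and only if $\phi(v,u)=a(v)b(u)-a(u)b(v)$ for some functions $a,b$. Equivalently, the Pfaffian $\phi_{12}\phi_{34}-\phi_{13}\phi_{24}+\phi_{14}\phi_{23}$ vanishes on every four payoff values.*

*Proof.* Extend $\omega$ linearly to $\mathbb R^V$. Then $\Omega=d\omega$ is a constant two-form, $\omega=\frac12\Omega(\mu,\cdot)$, and $\omega\wedge d\omega=\frac14(\Omega\wedge\Omega)(\mu,\cdot,\cdot,\cdot)$. The simplex spans $\mathbb R^V$, and its tangent space meets every four-dimensional subspace in dimension at least three. So integrability is equivalent to $\Omega\wedge\Omega=0$. This is the Pfaffian condition, and it holds exactly when $\Omega$ is decomposable. ∎

**Example 1.** Let agents switch to a higher payoff with probability proportional to the advantage raised to a power $\gamma\ge0$. The case $\gamma=0$ is IBR, and $\gamma=1$ is proportional imitation. On $V=\{0,1,2,3\}$ the Pfaffian is proportional to $1-4^\gamma+3^\gamma$, which vanishes only at $\gamma=1$.

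The Fermi rule has $\phi(v,u)=(t_v-t_u)/(t_v+t_u)$ with $t_v=e^{\lambda v}$, $\lambda>0$. By Schur's identity its Pfaffian is $\prod_{i<j}\phi_{ij}$, which is nonzero on any four distinct payoffs. □

A *rank rule* orders the sample, breaking ties at random, and copies the $j$-th lowest agent with probability $\pi_j$. It is *nontrivial* if the $\pi_j$ are not all equal. Assigning a uniformly distributed quantile to each agent gives
$$\psi_{v_j}=\int_0^1w\big(F_{j-1}+s(F_j-F_{j-1})\big)\,ds-1,\qquad w(u)=k\sum_j\pi_j\tbinom{k-1}{j-1}u^{j-1}(1-u)^{k-j},$$
where $F_j=\mu(v_1)+\dots+\mu(v_j)$. A nontrivial rank rule has nonconstant $w$, and it is monotone if the $\pi_j$ are nondecreasing. IBR corresponds to $w(u)=2u$.

**Proposition 2.** *If $p\ge4$, no nontrivial rank rule is integrable.*

*Proof.* Restrict to a face with four payoff values. There $\omega=-\sum_{j=1}^3c_j\,dF_j$ with $c_j=\psi_{v_{j+1}}-\psi_{v_j}$. At $F_1=F_2=F_3=u$ we have $c_2=0$ and
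$$\partial_2c_3-\partial_3c_2=\partial_1c_2-\partial_2c_1=-w'(u).$$
The coefficient of $\omega\wedge d\omega$ at this point is therefore
$$-w'(u)(c_1+c_3)=-w'(u)\Big(\frac1{1-u}\int_u^1w-\frac1u\int_0^uw\Big).$$
Both factors are polynomials in $u$, and neither vanishes identically unless $w$ is constant. ∎

### 2.2 Attracting manifolds and universality

Let $\mathcal M$ be a compact $C^1$ submanifold without boundary. Suppose it is invariant under a flow $\varphi^t$, or under the iterates $\varphi^t$ of a map that restricts to a diffeomorphism of $\mathcal M$. It is *normally attracting* if there are constants $C$ and $0\le\alpha<\beta$ such that, for all $t\ge0$:

- the inverse of $D\varphi^t|_{T\mathcal M}$ has norm at most $Ce^{\alpha t}$;
- the map induced by $D\varphi^t$ on the normal (quotient) bundle has norm at most $Ce^{-\beta t}$.

A vector field *realizes* a diffeomorphism $f$ of a closed manifold $M$ if it has a normally attracting manifold with a global cross-section whose return map is $C^1$-conjugate to $f$. For population dynamics the manifold must lie in the interior of the state space. A class of vector fields is *universal* if, for every closed connected $M$, the diffeomorphisms realized by its members are $C^1$-dense in $\mathrm{Diff}^1(M)$.

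Coordinate changes and constant changes of speed do not affect these notions. We use two standard results.

**(P) Persistence.** A normally attracting manifold is asymptotically stable. Every vector field or map that is $C^1$-close near it has a $C^1$-close normally attracting manifold. In particular, perturbations of a field that realizes $f$ realize diffeomorphisms close to $f$. See Fenichel (1971), Hirsch, Pugh and Shub (1977, Theorem 4.1), and, for noninvertible maps, Bates, Lu and Zeng (1998, 1999).

**(S) Slow manifolds.** Consider a smooth system
$$\dot w=J(w-w^*(y))+\theta F(w,y,\theta),\qquad \dot y=\theta^jG(w,y,\theta),$$
where $j\ge1$ and the constant matrix $J$ has eigenvalues with negative real parts. Suppose that $\dot y=G(w^*(y),y,0)$ realizes $f$. Then for small $\theta>0$ the system realizes diffeomorphisms tending to $f$, with $\alpha=O(\theta^j)$. This is the slow manifold theorem (Fenichel 1979, Theorem 9.1) followed by (P).

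We also use the elementary fact that a block triangular linear system with bounded coefficients decays at every exponential rate slower than the rates of all its diagonal blocks.

## 3 Integrable rules

In a common-interest game $d\mu(x)z=2\sum_iz_i\mu_i(x)$. Hence the growth rates in (1) are, up to a factor of two, the coefficients of the pullback of $\omega$. If $\omega$ is a multiple of the differential of a function, the population must climb that function.

**Theorem 1.** *Let a monotone rule be integrable. There is a real analytic function $U$ on $\Delta(V)$ such that, in every common-interest game, $U(\mu(x))$ strictly increases along nonstationary solutions of (1). Every solution converges to a rest point.*

*Proof.* Use coordinates $h=\mu(v_p)$ and $m_j=\mu(v_j)$ for $1<j<p$. Then $\omega=(\psi_{v_p}-\psi_{v_1})\bar\omega$, where
$$\bar\omega=dh+\sum_j\vartheta_j\,dm_j,\qquad \vartheta_j=\frac{\psi_{v_j}-\psi_{v_1}}{\psi_{v_p}-\psi_{v_1}}\in[0,1].$$
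For $0\le s\le1$ define $\Gamma_s(h,m)=(H(s),(1-s)m)$ by
$$H'=\sum_j\vartheta_j\big(H,(1-s)m\big)\,m_j,\qquad H(0)=h.$$
Along this path the masses of $v_1$ and $v_p$ are nondecreasing, so the path stays in $\Delta(V)$. Put $U(h,m)=H(1)$. This function is analytic in a neighborhood of the simplex, and the variational equation gives $\partial_hU>0$.

The maps $\Gamma_{1-e^{-t}}$ form the flow of the field $\sum_jm_j(\vartheta_j\partial_h-\partial_{m_j})$, which lies in $\ker\bar\omega$. Since $\bar\omega\wedge d\bar\omega=0$, this flow preserves $\ker\bar\omega$. By continuity, $D\Gamma_1$ also maps $\ker\bar\omega$ into $\ker\bar\omega$. But $\Gamma_1^*\bar\omega=dU$. Thus $dU=(\partial_hU)\bar\omega=\lambda\omega$ for a positive function $\lambda$.

In a common-interest game it follows that
$$\frac d{dt}U(\mu(x))=2\lambda\sum_ix_ig_i(x)^2,$$
which vanishes only at rest points.

Now substitute $x_i=y_i^2$, with $y$ on the unit sphere. The gradient of $U(\mu(x))$ on the sphere is $(4\lambda y_ig_i)_i$, while $\dot y_i=\frac12y_ig_i$. Up to a positive change of speed, $y$ therefore follows the gradient flow of an analytic function on a compact analytic manifold. Every trajectory of such a flow converges (Łojasiewicz 1984). ∎

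## 4 Non-integrable rules

### 4.1 Relation to the replicator dynamics

A non-integrable rule ranks some nearby lotteries cyclically. The next result shows that this is enough to add an arbitrary rank-one matrix to a symmetric game.

**Proposition 3.** *Let the rule be non-integrable, and let $B=\Sigma+ab^{\mathsf T}$ with $\Sigma$ symmetric. There are common-interest games, indexed by small $\varepsilon>0$, in which*
$$\varepsilon^{-2}g_i(x)\longrightarrow(Bx)_i-x^{\mathsf T}Bx$$
*as $\varepsilon\to0$, uniformly on the simplex together with all derivatives.*

*Proof.* Choose an interior $\nu\in\Delta(V)$ at which $\omega\wedge d\omega\ne0$. Write $J(e,e')=\langle D\psi(\nu)e',e\rangle$, so that $J(e,e')-J(e',e)=-d\omega(e,e')$. The form $d\omega$ is nonzero on $\ker\omega_\nu$. Hence there are tangent vectors $e_1,e_2,e_3$ with
$$\omega_\nu(e_1)=\omega_\nu(e_2)=0,\qquad\omega_\nu(e_3)=1,\qquad J(e_1,e_2)-J(e_2,e_1)=\tfrac12.$$
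Put $\xi_i=a_ie_1+b_ie_2$. Then $2J(\xi_i,\xi_j)-a_ib_j$ is symmetric in $i,j$, and so is $Z_{ij}=B_{ij}-2J(\xi_i,\xi_j)$. For small $\varepsilon$, the lotteries
$$\mu_{ij}=\nu+\varepsilon(\xi_i+\xi_j)+\varepsilon^2Z_{ij}e_3$$
define a common-interest game. With $\bar\xi=\sum_ix_i\xi_i$,
$$\mu_i-\mu=\varepsilon(\xi_i-\bar\xi)+\varepsilon^2\big((Zx)_i-x^{\mathsf T}Zx\big)e_3,\qquad \psi(\mu)=\psi(\nu)+2\varepsilon D\psi(\nu)\bar\xi+O(\varepsilon^2).$$
Since $g_i=\langle\psi(\mu),\mu_i-\mu\rangle$, we obtain $g_i=\varepsilon^2((Bx)_i-x^{\mathsf T}Bx)+O(\varepsilon^3)$. All expressions are polynomial in $(x,\varepsilon)$, so the derivatives converge as well. ∎

### 4.2 Lotka–Volterra systems with one asymmetric link

It remains to show that a rank-one asymmetry suffices for universality. We work with Lotka–Volterra systems
$$\dot y=y\circ(r+Ay),\qquad y>0,$$
where $\circ$, $\exp$ and $\log$ act coordinatewise. Call $A$ *admissible* if $A=\Sigma D+ab^{\mathsf T}$, with $\Sigma$ symmetric and $D$ positive diagonal. Call it *nearly admissible* if it is a limit of admissible matrices.

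The construction has three layers. A periodic orbit serves as a clock. The clock generates periodic signals. The signals switch a set of registers on and off so that, in each period, the registers evaluate a prescribed map. The first lemma allows us to stack the layers.

**Lemma 1.** *(i) A lower triangular matrix plus a matrix of rank at most one is nearly admissible. (ii) A block lower triangular matrix with nearly admissible diagonal blocks is nearly admissible.*

*Proof.* (i) For lower triangular $T$, set $D_{ll}=\delta^l$ and $\Sigma_{kl}=\Sigma_{lk}=\delta^{-l}T_{kl}$ for $k\ge l$. Then $\Sigma D\to T$ as $\delta\to0$.

(ii) It suffices to treat two admissible diagonal blocks $A_1,A_2$ and an arbitrary lower block $C$. Right multiplication by a positive diagonal matrix preserves admissibility, so we may assume $A_i=\Sigma_i+a_ib_i^{\mathsf T}$. Set
$$a=\binom{a_1}{a_2/\sqrt\delta},\quad b=\binom{b_1}{b_2/\sqrt\delta},\quad C_\delta=C-\frac{a_2b_1^{\mathsf T}}{\sqrt\delta},\quad \Sigma=\begin{pmatrix}\Sigma_1&C_\delta^{\mathsf T}\\C_\delta&\Sigma_2/\delta\end{pmatrix}.$$
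Then
$$(\Sigma+ab^{\mathsf T})\begin{pmatrix}I&0\\0&\delta I\end{pmatrix}=\begin{pmatrix}A_1&O(\sqrt\delta)\\C&A_2\end{pmatrix}.\qquad∎$$

The clock comes from the Hopf bifurcation for cyclic systems of Hofbauer, Schuster, Sigmund and Wolff (1980). We include the computation.

**Lemma 2.** *Some Lotka–Volterra system with an admissible $4\times4$ matrix has a hyperbolic attracting periodic orbit.*

*Proof.* Let $A$ be the real circulant matrix with eigenvalue $-1$ on the vectors $(1)_k$ and $((-1)^k)_k$, and eigenvalues $\tau\pm i$ on $(i^{\pm k})_k$. Its antisymmetric part has rank two, so it has the form $ab^{\mathsf T}-ba^{\mathsf T}$. This differs from $2ab^{\mathsf T}$ by a symmetric matrix, so $A$ is admissible.

Take $r=-A\mathbf1$ and write $\log y_k=s+(-1)^ks'+\zeta i^k+\bar\zeta i^{-k}$. Counting $s,s'$ as quadratic in $\zeta$ and omitting higher terms,
$$\dot s=-s-|\zeta|^2,\quad \dot s'=-s'-\operatorname{Re}\zeta^2,\quad \dot\zeta=(\tau+i)\big(\zeta+s\zeta+s'\bar\zeta+\tfrac12|\zeta|^2\zeta+\tfrac16\bar\zeta^3\big).$$
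At $\tau=0$ the center manifold is $s=-|\zeta|^2$, $s'=-\operatorname{Re}(\zeta^2/(1+2i))$ to second order. The reduced equation has no quadratic terms. Its coefficient of $|\zeta|^2\zeta$ is $-\frac i2\big(1+\frac1{1+2i}\big)$, with real part $-\frac15$. The Hopf bifurcation is thus supercritical, and any small $\tau>0$ works. ∎

Fix this system and its periodic orbit $c(t)$, of minimal period $T$. Fix $\kappa<1$ larger than the moduli of its nontrivial Floquet multipliers.

**Lemma 3.** *Every continuous $T$-periodic function is a uniform limit of linear combinations of functions $\log h_j(t)$, where $h_j$ is the positive $T$-periodic solution of*
$$\dot h_j=\lambda h_j\big(\ell_j(c(t))-h_j\big) \tag{3}$$
*and $\ell_j$ is an affine function that is positive on the orbit. The number $\lambda$ can be chosen so that each $h_j$ has Floquet multiplier below $\kappa$.*

*Proof.* Equation (3) is linear in $1/h_j$, and its periodic solution is given by
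$$\frac1{h_j(t)}=\lambda\int_0^\infty\exp\Big(-\lambda\int_{t-s}^t\ell_j(c)\Big)ds.$$
As $\lambda\to\infty$, $h_j\to\ell_j(c)$ uniformly, and the multiplier $\exp(-\lambda\int_0^T\ell_j(c))$ tends to zero.

The closed span of the functions $\log\ell(c)$ contains the constants. Differentiating $\log(1+s\ell_0(c))$ repeatedly at $s=0$ shows that it contains all powers of every linear form $\ell_0(c)$. Hence it contains all polynomials in $c$. These separate the points of the orbit, so the Stone–Weierstrass theorem applies. ∎

A *network* is a map $F:\mathbb R^d\to\mathbb R^d$ of the form
$$F(q)=\sum_{j=1}^mC_j\log\big(1+e^{\langle w_j,q\rangle+b_j}\big),\qquad C_j,w_j\in\mathbb R^d,\ b_j\in\mathbb R.$$
Networks approximate every smooth map in $C^1$ on compact sets, because $\log(1+e^s)$ is smooth and is not a polynomial (Pinkus 1999, Theorem 4.1).

**Lemma 4.** *For every network $F$ there are an invertible nearly admissible matrix $A$, a coordinate projection $\Pi$ onto $\mathbb R^d$, and a smooth map $\Gamma$ with $\Pi\circ\Gamma=F$, such that the following holds. The map $\Gamma\circ\Pi$ is a $C^1$ limit, on compact sets, of time-$T$ maps of systems*
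$$\dot z=\exp(Az+\varphi(t))-\bar\sigma, \tag{4}$$
*where $\varphi$ is continuous and $T$-periodic and $\bar\sigma$ is a constant vector.*

*Proof.* Let $z=(z^0,z^1,z^2,z^3,z^4)\in\mathbb R\times\mathbb R^d\times\mathbb R^m\times\mathbb R^d\times\mathbb R^d$ and $\Pi z=z^3$. Let $L$ be the invertible map $(Lq)_i=q_1+\dots+q_i$. Define the *input* $(Wz)_l$ of each coordinate as follows.

| coordinate | $z^0$ | $z^1_i$ | $z^2_j$ | $z^3$ | $z^4$ |
|---|---|---|---|---|---|
| input | $\sum_i(z^4_i-z^3_i)$ | $z^0$ | $\langle w_j,L^{-1}z^1\rangle$ | $\sum_jC_jz^2_j$ | $z^3$ |

The matrix $W$ has zero diagonal and is lower triangular except for its first row. So $A=W-I$ is nearly admissible by Lemma 1. It is invertible: $Wz=z$ forces $z^4=z^3$, and then $z^0,z^1,z^2,z^3,z^4$ vanish in turn.

Consider first the control system
$$\dot z=\gamma(t)\circ\exp(Az)-\sigma(t),\qquad\text{that is,}\qquad \frac d{dt}e^{z_l}=\gamma_le^{(Wz)_l}-\sigma_le^{z_l}, \tag{5}$$
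with piecewise constant $\gamma\ge0$ and $\sigma$. Using only $\sigma_l$, and then only $\gamma_l$, we can perform in any time interval the operation
$$z_l\ \leftarrow\ \log\big(\varrho\,e^{z_l}+e^{(Wz)_l+b}\big),\qquad\varrho>0,\ b\in\mathbb R,$$
leaving the other coordinates fixed. With $\varrho=1$, call this *accumulating with bias $b$*. With $b=0$ and $\varrho\to0$, it converges in $C^1$ on compact sets to *overwriting*, $z_l\leftarrow(Wz)_l$.

Let $q$ be the initial value of $z^3$, and run the following program.

1. Overwrite $z^4,z^0,z^1,z^2$, in this order. Now $z^3=z^4=q$ and all other coordinates are zero.
2. For $i=1,\dots,d$, overwrite $z^3_i$, then $z^0$, then $z^1_i$. They receive the values $0$, $(Lq)_i$ and $(Lq)_i$. At the end $z^1=Lq$, and $z^2$ is still zero.
3. Accumulate each $z^2_j$ with bias $b_j$. It becomes $\log(1+e^{\langle w_j,q\rangle+b_j})$.
4. Overwrite $z^3$. It becomes $F(q)$.

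The final state is a smooth function $\Gamma(q)$ of $q$ alone, and $\Pi\circ\Gamma=F$. Thus $\Gamma\circ\Pi$ is a limit of time-$T$ maps of (5).

Finally, let $\bar\sigma$ be the mean of $\sigma$ over $[0,T]$. Replacing $z$ by $z+\int_0^t(\sigma-\bar\sigma)$ leaves the time-$T$ map unchanged. It turns (5) into $\dot z=\tilde\gamma(t)\circ\exp(Az)-\bar\sigma$, with $\tilde\gamma\ge0$ piecewise continuous. By Gronwall's inequality for this equation and its linearization, the time-$T$ map depends continuously on $\tilde\gamma\in L^1$, in $C^1$ on compact sets. Approximating $\tilde\gamma$ in $L^1$ by $e^{\varphi}$ gives (4). ∎

**Proposition 4.** *Lotka–Volterra systems with admissible matrices form a universal class.*

*Proof.* Let $f$ be a diffeomorphism of $M$, which we may take to be smooth. Choose $R>\max(1,\|Df^{-1}\|)$ and then $N$ with $R^{1/N}\kappa<1$. Embed $N$ disjoint copies of $M$ in some $\mathbb R^d$. Define a map that permutes the copies cyclically and applies $f$ at one step of the cycle, so that its $N$-th iterate is $f$ on each copy.

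Extend this map to a neighborhood by first applying a tubular retraction. The extension induces the zero map on the normal bundle, so the union of the copies is normally attracting. By (P), a sufficiently close network $F$ has a nearby normally attracting manifold $M_1$.

Apply Lemma 4 to $F$, and put $G=\Gamma\circ\Pi$. The projection $\Pi$ maps $\Gamma(M_1)$ diffeomorphically onto $M_1$ and conjugates $G$ to $F$ there. Since $G^t=\Gamma\circ F^{t-1}\circ\Pi$, the manifold $\Gamma(M_1)$ is normally attracting for $G$.

By Lemmas 3 and 4, we can approximate $G$ near $\Gamma(M_1)$ by the time-$T$ map $P$ of (4) with $\varphi=\Lambda\log h(t)$. Here $\Lambda$ is a constant matrix and $h=(h_j)$ is as in Lemma 3. By (P), $P$ has a normally attracting manifold $M_2$ with $N$ components, which it permutes cyclically. On one component $M_2^0$, the map $P^N$ is conjugate to a diffeomorphism $\tilde f$ as close to $f$ as we wish. In particular $\|D\tilde f^{-1}\|<R$, so the exponent of $M_2$ can be taken to satisfy
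$$\alpha\le N^{-1}\log R<\log(1/\kappa). \tag{6}$$

Now form the autonomous system consisting of the clock $c$, the equations (3), and
$$\dot y=y\circ\big(Ay-A\bar\sigma+\lambda\Lambda(\ell(c)-h)\big).$$
This is a Lotka–Volterra system in $(c,h,y)$, and its matrix is nearly admissible by Lemma 1(ii). The change of coordinates $\log y=Az+\Lambda\log h$ gives
$$\dot z=\exp(Az+\Lambda\log h)-\bar\sigma.$$
Over the periodic orbit $(c(t),h(t))$, this is (4).

The solutions starting in $\{(c(0),h(0))\}\times M_2$ sweep out a compact invariant $C^1$ manifold $\mathcal M$. It has the cross-section $\{(c(0),h(0))\}\times M_2^0$, with return map conjugate to $\tilde f$.

The tangent bundle of $\mathcal M$ splits invariantly into the flow direction and the transported tangent spaces of $M_2$. So its backward growth per period is at most $\alpha$. The normal linearization is block triangular. One block is the normal linearization of $P$. The other is that of the orbit $(c,h)$, whose multipliers have modulus below $\kappa$. By (6), both decay faster than $e^{-\alpha}$ per period. Hence $\mathcal M$ is normally attracting. A last application of (P) replaces the matrix by an admissible one. ∎

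### 4.3 The dichotomy

**Theorem 2.** *Suppose that an imitation rule is not integrable on $V$.*

*(i) Its dynamics in common-interest games with payoffs in $V$ form a universal class.*

*(ii) For every closed connected $M$, a dense set of diffeomorphisms also occur as return maps on interior invariant manifolds, not necessarily attracting, of common-interest matrix games with entries in $V$.*

*Consequently, under a monotone rule, all solutions converge in all common-interest games if and only if the rule is integrable. The same equivalence holds for matrix games alone.*

*Proof.* (i) Take a system from Proposition 4. Rescaling $y$ by $D$, we may assume that its matrix is $A=\Sigma+ab^{\mathsf T}$. Add a strategy $0$ and put
$$B=\begin{pmatrix}0&r^{\mathsf T}\\r&A/\delta\end{pmatrix},$$
which is again a symmetric matrix plus one of rank at most one. In the coordinates $y_k=x_k/\delta$, $k\ge1$, the replicator dynamics of $B$ is
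$$\dot y_k=y_k\big(r_k+(Ay)_k+O(\delta)\big),$$
with the error small in $C^1$ on compact sets. Fix a small $\delta$ by (P). Then apply Proposition 3 and (P) again.

(ii) By (P), the lotteries in (i) may be taken rational, with a common denominator $N$. Choose functions $a_{ij}=a_{ji}:\mathbb Z_N\to V$ with distributions $\mu_{ij}$. Let strategy $(i,s)$ receive $a_{ij}(s+t)$ against $(j,t)$. This is a common-interest matrix game. The states with $x_{(i,s)}=x_i/N$ form an invariant set, on which the dynamics is that of the original game.

Solutions on these manifolds return to a cross-section forever and do not converge. Together with Theorem 1, this proves the last assertions. ∎

## 5 The IBR dynamics in matrix games

In Theorem 2(ii) the population may be driven away from the invariant manifold. For the IBR rule we now obtain attraction without chance moves. A stable resident population plays the role of chance. The payoffs of a rare strategy against the residents are the faces of a die, and dice can be nontransitive (Steinhaus and Trybuła 1959).

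Given numbers $d_{kb}\in(3,4)$, for $1\le k\le n$ and $1\le b\le2Q$, define the antisymmetric *dice matrix*
$$K_{kl}=\frac2{(2Q)^2}\sum_{b,b'}\operatorname{sgn}(d_{kb}-d_{lb'}).$$
A *dice system* is a system
$$\dot y=y\circ\big(\mathbf1+(E+K)y\big),$$
where $K$ is a dice matrix and $E$ is diagonal with entries $\pm1$.

**Proposition 5.** *Dice systems form a universal class.*

*Proof.* We first show that an antisymmetric $K$ with
$$\sum_{k<l}\sqrt{|K_{kl}|}<1 \tag{7}$$
is a limit of dice matrices. The argument adapts McGarvey (1953). Divide the indices $b$ into blocks, and give the blocks disjoint subintervals of $(3,4)$. Comparisons between different blocks then cancel.

For each pair with $K_{kl}>0$, use two blocks, each containing a fraction close to $\frac12\sqrt{K_{kl}}$ of the indices. In the first, die $k$ is above die $l$, which is above all the other dice, tied. In the second, the other dice are tied on top, followed by $k$ and then $l$. Together these blocks contribute nearly $K_{kl}$ to the entry $(k,l)$ and nothing to other pairs. On the remaining indices let all dice tie. Letting $Q\to\infty$ proves the claim.

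Next let $\dot y=y\circ(r+Ay)$ be an $n$-species system from Proposition 4. Let $A^s$ and $A^a$ be the symmetric and antisymmetric parts of $A$. For small $\varepsilon>0$, a large integer $R$, and $\delta$ near zero, there is an $(n+1)\times n$ matrix $C$, smooth in $\delta$, with
$$\sqrt R\,C^{\mathsf T}\mathbf1=\mathbf1-\delta\varepsilon r,\qquad C^{\mathsf T}C=I-\varepsilon A^s.$$
Indeed, in an orthonormal basis whose first vector is $\mathbf1/\sqrt{n+1}$, take the first row of $C$ to be $t^{\mathsf T}$, where $t=(\mathbf1-\delta\varepsilon r)/\sqrt{R(n+1)}$. Take the remaining rows to be $(I-\varepsilon A^s-tt^{\mathsf T})^{1/2}$.

Consider the species $q_k$ for $k\le n$ and $p_{js}$ for $j\le n+1$, $s\le R$, with
$$\dot p_{js}=p_{js}\Big(1-p_{js}+\frac{(Cq)_j}{\sqrt R}\Big),\qquad \dot q_k=q_k\Big(1+q_k+\varepsilon(A^aq)_k-\sum_{j,s}\frac{C_{jk}p_{js}}{\sqrt R}\Big). \tag{8}$$
The matrix of (8) has the form $E+K$ with $K$ antisymmetric. Species $p_{js}$ with the same $j$ can share a die, so only $2n+1$ dice are needed. The corresponding entries are $O(\varepsilon+R^{-1/2})$. Fix $\varepsilon$ and $R$ so that these entries satisfy (7) for all small $\delta$.

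Substituting $q=\delta y$ and $p_{js}=1+\delta w_{js}$ gives
$$\dot w_{js}=(1+\delta w_{js})\Big(-w_{js}+\frac{(Cy)_j}{\sqrt R}\Big),\qquad \dot y_k=\delta y_k\Big(\varepsilon r_k+y_k+\varepsilon(A^ay)_k-\sum_{j,s}\frac{C_{jk}w_{js}}{\sqrt R}\Big).$$
This has the form required in (S). The reduced system is
$$\dot y=y\circ\big(\varepsilon r+(I+\varepsilon A^a-C^{\mathsf T}C)y\big)=\varepsilon\,y\circ(r+Ay).$$
Fix a small $\delta$ by (S), and then replace $K$ by a nearby dice matrix by (P). ∎

**Theorem 3.** *The IBR dynamics of matrix games whose payoff matrix equals its transpose form a universal class.*

*Proof.* Fix a dice system that realizes a diffeomorphism $f$. We construct games that realize diffeomorphisms tending to $f$.

*The game.* There are $n$ *invader* strategies and $2Q$ groups of *resident* strategies, indexed by $b$. The groups form two camps of $Q$ groups each. A group in the first camp contains $N$ strategies, and a group in the second camp contains one. The common payoff is as follows.

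| match | payoff |
|---|---|
| a resident of the first camp against itself | $0$ |
| any other match within a group | $1$ |
| different groups of the same camp | $2$ |
| invader $k$ against a resident of group $b$ | $d_{kb}\in(3,4)$ |
| two different invaders | $7/2$ |
| residents of different camps | $5$ |
| invader $k$ against itself | $0$ if $E_{kk}=-1$, and $6$ if $E_{kk}=1$ |

The states at which the strategies within each group have equal shares form an invariant set $X$. On $X$ each group acts as a single strategy. A group of the first camp receives against itself the payoff $0$ with probability $\theta=1/N$, and $1$ otherwise.

Let $x$ denote the invaders' shares, and let $u$ be the distribution of the residents over groups. The dynamics on $X$ is polynomial in $(u,x,\theta)$, and its dimension does not depend on $N$. Let $u^0$ be the uniform distribution. Let $\chi_b=1$ on the first camp and $\chi_b=-1$ on the second.

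*The residents.* At $(u,x,\theta)=(u^0,0,0)$ all groups have the same payoff distribution. So this is a rest point, and the derivative of $\mu$ with respect to $u$ vanishes there. The linearization in $u$, on vectors with zero sum, is therefore
$$(Jw)_b=-\frac1{2Q}\Big((\psi_2-\psi_1)w_b+(\psi_5-\psi_2)\sum_{b'\text{ in the camp of }b}w_{b'}\Big).$$
By (2), $\psi_2-\psi_1$ and $\psi_5-\psi_2$ are positive. Thus $J$ is symmetric and negative definite, and $\chi$ is an eigenvector.

At $(u^0,0,\theta)$, the growth rate of the first camp minus that of the second is
$$\frac{\theta}{2Q}(\psi_0-\psi_1)=-\frac{\theta}{4Q^2}.$$
Hence the derivative of $\dot u$ with respect to $\theta$ is a nonzero multiple of $\chi$. Substituting $u=u^0+\theta w$ and $x=\theta^2y$ gives
$$\dot w=J(w-w^*)+O(\theta), \tag{9}$$
where $w^*$ is a nonzero multiple of $\chi$.

*The invaders.* We evaluate (2) at $v\in(3,4)$. Matches between residents lie below $v$ within camps and above $v$ across camps. They contribute
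$$\Big(1-\sum_lx_l\Big)^2\langle\chi,u\rangle^2=\theta^2\langle\chi,w\rangle^2+O(\theta^4).$$
Matches between invader $l$ and group $b$ have mass $2\theta^2y_l/(2Q)+O(\theta^3)$. Matches between invaders have mass $O(\theta^4)$. Therefore
$$\psi_v=\theta^2\Big(\langle\chi,w\rangle^2+\frac2{2Q}\sum_{l,b}y_l\operatorname{sgn}(v-d_{lb})\Big)+O(\theta^3).$$
Also $\psi_0=-1+O(\theta)$ and $\psi_6=1+O(\theta)$. Averaging over the opponents of invader $k$ yields
$$\dot y_k=\theta^2y_k\Big(\langle\chi,w\rangle^2+\big((E+K)y\big)_k+O(\theta)\Big). \tag{10}$$

The remainders in (9) and (10) are polynomials divisible by $\theta$, so (S) applies. Since $\langle\chi,w^*\rangle^2>0$, the reduced system is the given dice system after rescaling $y$ and time. For large $N$, the dynamics on $X$ thus realizes a diffeomorphism close to $f$, on a manifold $\mathcal M$ with $\alpha=O(\theta^2)$.

*Deviations from $X$.* Two strategies $s,s'$ in a group of the first camp have identical payoffs against every third strategy. Hence
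$$\frac d{dt}\log\frac{x_s}{x_{s'}}=-(\psi_1-\psi_0)(x_s-x_{s'}).$$
Along $\mathcal M$ we have $\psi_1-\psi_0=\mu(0)+\mu(1)\to1/(2Q)$ and $x_s/\theta\to1/(2Q)$ as $\theta\to0$. The linearization transverse to $X$ therefore contracts at a rate at least a positive constant times $\theta$. This exceeds $\alpha$ for large $N$. So $\mathcal M$ is normally attracting in the full simplex. ∎

## 6 Other examples

The universal constructions use many strategies. Convergence already fails, from almost every initial state, with three.

**Example 2.** Take any non-integrable rule and the Rock-Paper-Scissors matrix
$$B=\begin{pmatrix}0&-2&1\\1&0&-2\\-2&1&0\end{pmatrix}.$$
Its antisymmetric part has rank two, so Proposition 3 applies. For the limiting replicator dynamics the center $x^0$ is a nondegenerate rest point, and
$$\sum_ix_i^0\big((Bx)_i-x^{\mathsf T}Bx\big)=-\tfrac12|x-x^0|^2.$$
For small $\varepsilon$, the common-interest game has a rest point $x^\varepsilon$ near $x^0$. The function $\sum_ix_i^\varepsilon g_i=\sum_i(x_i^\varepsilon-x_i)g_i$ vanishes to second order there. By $C^2$ convergence it is negative everywhere else on the simplex.

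This function is the time derivative of $\sum_ix_i^\varepsilon\log x_i$, so all other interior solutions approach the boundary. The only boundary rest points are the vertices, and at each vertex some absent strategy has a positive growth rate. Hence no nonstationary interior solution converges. □

**Example 3.** Apply Theorem 3 to a hyperbolic automorphism of the two-dimensional torus. By structural stability, we obtain a symmetric matrix $A$ whose IBR dynamics has a chaotic attractor, with return map topologically conjugate to that automorphism. The replicator dynamics converges for every matrix with the same payoff order as $A$.

Loginov (2019) calls a game *self-negating* if reversing the payoff order amounts to relabeling the strategies. He asks what this implies with more than three strategies. Add a constant to make all entries of $A$ positive, and form
$$\begin{pmatrix}A&0\\0&-A\end{pmatrix}.$$
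This game is self-negating. On the face spanned by the first block of strategies, the dynamics is that of $A$, and all other strategies have growth rate $-1$. Every attracting manifold from Theorem 3 thus remains asymptotically stable in a self-negating game. □

## 7 Conclusion

For monotone imitation of realized payoffs, there is nothing between Fisher's theorem and arbitrary dynamics, and the equation $\omega\wedge d\omega=0$ decides which case holds. The IBR dynamics converges in every common-interest game with at most three payoff values, and it is universal with four when chance moves are allowed. In common-interest matrix games, where the replicator dynamics is a gradient flow, it is universal as well.

The attractors constructed here are local, and we give no bound on the number of strategies they require. We have also shown attraction without chance moves only for the IBR rule. Which other non-integrable rules share this property remains open.
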